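\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[A well-posed equation with no model-free solution]{A well-posed stochastic differential equation\\ with no model-free solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pathwise SDE; Yamada--Watanabe theorem; Vovk's outer measure; aggregation; Baire category}
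\subjclass[2020]{60H10; 60G44; 03E15; 91G20}

\begin{abstract}
We ask whether a stochastic differential equation which is strongly well posed in every martingale model can be solved without choosing a model. For Lipschitz coefficients this is known to be possible. We show that in general it is not. There is an equation in $\R^4$, with bounded coefficients that are Lipschitz up to a logarithmic factor, which has a pathwise unique strong solution for every real continuous local martingale driver, while no Borel function of the driving path gives this solution in all models. Hence the Yamada--Watanabe theorem has no model-free version, and the equation cannot be solved for typical paths in the sense of Vovk. With path-dependent coefficients the same happens for $G$-Brownian motion. On $\sigma$-compact prediction sets, by contrast, bounded continuous coefficients and pathwise uniqueness do yield a solution for typical paths. In particular, for quadratic variations with a density in $L^p$, the model-free Yamada--Watanabe theorem holds exactly when $p>1$.
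\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question whether a stochastic differential equation which is well posed in every probabilistic model can be solved without specifying the model. For equations driven by a Brownian motion $S$, Yamada--Watanabe~\cite{YW} showed that weak existence and pathwise uniqueness force the solution to be a Borel function $X=F(S)$ of the driving path, and Kallenberg~\cite{Kal} showed that one function serves for all initial laws. The theorem extends to general driving processes, see Kurtz~\cite{Kur}, but then $F$ may depend on the law of the driver. This matters in robust finance, where $S$ is a price with unknown volatility and one has to work with uncountably many mutually singular martingale measures at once.

In many cases $F$ is known to be independent of the law. For smooth coefficients this follows from the rough path theory of Lyons~\cite{Lyo}. For Lipschitz coefficients it is due to Bichteler~\cite{Bic} and Karandikar~\cite{Kar}; see also Przyby{\l}owicz--Schwarz--Steinicke--Sz\"olgyenyi~\cite{PSSS}, and Peng~\cite{Pen} for $G$-Brownian motion. Soner--Touzi--Zhang~\cite{STZ} studied the general problem of aggregating objects which are defined model by model, and solved it for families of models with a separability property. Nutz~\cite{Nut} aggregated arbitrary limits in probability by means of medial limits, assuming the continuum hypothesis.

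A calculus which does not mention models at all was initiated by Vovk~\cite{Vov} and Perkowski--Pr\"omel~\cite{PP}. There a property holds for typical paths if its failure can be superhedged at arbitrarily small cost. Bartl--Kupper--Neufeld~\cite{BKN} solved Lipschitz equations for typical paths in a prediction set of paths with bounded volatility. Galane--{\L}ochowski--Mhlanga~\cite{GLM} treated finite dimensional Lipschitz equations without this restriction, and {\L}ochowski--Perkowski--Pr\"omel~\cite{LPP} treated one-dimensional equations with non-Lipschitz coefficients of Yamada--Watanabe type. Each of these works carries over one classical well-posedness theorem by adapting its proof. It is natural to expect a general principle behind them: pathwise uniqueness in every model should give a solution for typical paths. To our knowledge this has been neither proved nor refuted.

Our main result, Theorem~\ref{thm:main}, is that this principle is false, and that it fails just beyond the Lipschitz class. We construct an explicit Markovian equation with bounded coefficients, H\"older continuous of every order below one, which is strongly well posed for \emph{every} continuous local martingale, but whose solutions are not given by any one Borel function of the path. The obstruction therefore does not depend on the choice of outer measure or of pathwise integral. Theorem~\ref{thm:G} gives a path-dependent example under arbitrarily small volatility uncertainty. As a complement, Theorem~\ref{thm:positive} shows that for bounded continuous coefficients the principle is true on the $\sigma$-compact prediction sets of \cite{BKN}. A restriction on the paths, which can be dispensed with for Lipschitz equations, is thus unavoidable in general.

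The phenomenon differs from that of Tsirelson~\cite{Tsi}, where there is no strong solution. It also differs from that of Shaposhnikov--Wresch~\cite{SW}, where an equation has non-adapted solutions besides the strong one, since in a single model the strong solution is always a Borel function of the path. As in Tsirelson's example, infinitely many blocks of noise accumulate at time zero. In our case they drive a diffusion on the circle which forgets its starting point, an instance of synchronization by noise, see Le Jan~\cite{LeJ}. This gives uniqueness in each model. However, a model may switch blocks on and off according to the past. By waiting for prescribed patterns, it can make the noise, read backwards from the present, generic in the sense of Baire category. On generic sequences a Borel function is essentially decided by finitely many blocks, whereas the solution is not. The topology we use and the induction in Lemma~\ref{lem:reach} are modelled on the tree form of Hechler forcing and the rank analysis of Baumgartner--Dordal~\cite{BD}.

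Section~\ref{sec:main} contains the setting and the statements, and Section~\ref{sec:proofs} contains the proofs.

\section{Setup and main results}\label{sec:main}

Let $C_0$ be the space of continuous paths $\omega\colon[0,1]\to\R^d$ with $\omega(0)=0$, and write $\|\cdot\|$ for the supremum norm. Let $\Omega\subset C_0$ be the Borel set of paths for which the matrix-valued limit
\[
\langle\omega\rangle_t:=\lim_{m\to\infty}\sum_{k\ge1}\big(\omega(\tau^m_k\wedge t)-\omega(\tau^m_{k-1}\wedge t)\big)^{\otimes2}
\]
exists uniformly in $t$, where $\tau^m_0:=0$ and $\tau^m_k$ is the first time after $\tau^m_{k-1}$ at which $\omega$ has moved by $2^{-m}$. A \emph{driver} is an $\R^d$-valued continuous local martingale $S$ with $S_0=0$, on any filtered probability space satisfying the usual conditions. Its paths lie almost surely in $\Omega$, and the pathwise and the usual quadratic variation agree, see \cite{Kar}. We denote by $\mathcal M$ the set of all laws of drivers. For $p\ge1$, the subset $\mathcal M^p$ consists of the laws under which, almost surely, $\langle S\rangle$ is absolutely continuous with density in $L^p[0,1]$.

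We study equations in $\R^n$ of the form
\begin{equation}\label{eq:sde}
dX_t=\mu(t,X_t)\,dt+\eta(t,X_t)\,d\langle S\rangle_t+\sigma(t,X_t)\,dS_t,\qquad X_0=0.
\end{equation}
A solution is a continuous process, adapted to the filtration of the underlying space, which satisfies \eqref{eq:sde} in the sense of It\^o.

\begin{definition}
Let $\mathcal P\subset\mathcal M$. Equation \eqref{eq:sde} is \emph{well posed for $\mathcal P$} if, for every driver $S$ with law in $\mathcal P$, it has exactly one solution $X$, and $X$ is adapted to the augmented filtration generated by $S$. A \emph{solution map for $\mathcal P$} is a function $F\colon C_0\to C([0,1],\R^n)$ such that $X=F(S)$ almost surely for every such driver.
\end{definition}

A function is \emph{analytically measurable} if it is measurable for the $\sigma$-field generated by the analytic sets. This covers Borel functions, as well as the upper semianalytic functions and measurable selections used in robust finance.

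\begin{theorem}\label{thm:main}
Let $d=1$. There are bounded functions $\mu,\eta,\sigma\colon[0,1]\times\R^4\to\R^4$, with modulus of continuity $O(r|\log r|^N)$ as $r\downarrow0$ for some $N$, such that the following hold.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:sde} is well posed for $\mathcal M$.
\item There is no analytically measurable $F\colon C_0\to\R^4$ such that $X_1=F(S)$ almost surely for all drivers with law in $\mathcal M^1$ and $\langle S\rangle_1\le3$.
\end{enumerate}
In particular, the equation has no Borel solution map for $\mathcal M$.
\end{theorem}

The coefficients are given in \eqref{eq:coeff} below.

\begin{remark}
The solutions for typical paths constructed in \cite{BKN,GLM,LPP} are limits of Borel processes outside a set which is null under every martingale measure considered, and they solve the It\^o equation under each of these measures. They therefore yield Borel solution maps. By Theorem~\ref{thm:main}, no notion of solution with these two properties applies to our equation on the whole path space.

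The failure is not a matter of small errors. There is $\varepsilon>0$ such that every Borel function $F$ satisfies $P(|F(S)-X_1|>\varepsilon)>\varepsilon$ for some driver. Otherwise we could choose for each $j$ a function $F_j$ violating this with $\varepsilon=2^{-j}$, and by the Borel--Cantelli lemma $\lim_jF_j$ would contradict (ii).
\end{remark}

\begin{remark}
The term $d\langle S\rangle$ can be removed. Add the coordinates $S$, $U$ and $R$, where $dU=\eta\,dS$ and $dR=\mu\,dt+(\sigma-U-S\eta)\,dS$, and evaluate the coefficients at $(t,R+SU)$. By the product rule, $X=R+SU$ gives a bijection between the solutions of this system and those of \eqref{eq:sde}. So (i) and (ii) also hold for an equation of the form $dX=\mu\,dt+\sigma\,dS$ in $\R^9$ with continuous coefficients of linear growth.
\end{remark}

\begin{remark}
By Lemma~\ref{lem:euler}, the Euler scheme for our equation converges in probability in every model. By Theorem~\ref{thm:main}, no scheme built from Borel functions of the path converges to the solution almost surely in every model. Under the continuum hypothesis, the medial limit of the Euler scheme gives a universally measurable solution map, see \cite[Section~2.2]{Nut}. Thus medial limits cannot be replaced by a Borel construction, even for the family of all continuous martingale measures. We do not know whether the existence of a universally measurable solution map can be proved in ZFC.
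\end{remark}

If the coefficients may depend on the past of the driver, then any amount of volatility uncertainty produces the same effect.

\begin{theorem}\label{thm:G}
Let $d=1$. There is an equation \eqref{eq:sde} in $\R^2$, with bounded coefficients which are predictable functionals of $S$ and continuous in $x$, with the following properties. It is well posed for $\mathcal M$, but for no $\varepsilon>0$ does it have an analytically measurable solution map for the laws under which $dt\le d\langle S\rangle_t\le(1+\varepsilon)\,dt$.
\end{theorem}

We turn to the positive result. Fix a prediction set $\Xi\subset\Omega$, let $S$ be the canonical process on $\Omega$, and put $\mathbf S:=(S,\,S\otimes S-\langle S\rangle)$. We use the matrix-valued version of the outer measure of \cite{BKN}. For $\xi\colon\Omega\to[0,\infty]$, let $\mathcal E(\xi)$ be the infimum of all $\lambda\ge0$ for which there are simple integrands $H^m$ such that, on $\Xi$,
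\[
\lambda+(H^m\cdot\mathbf S)_t\ge0\ \text{ for all $m,t$},\qquad\lambda+\liminf_m\,(H^m\cdot\mathbf S)_1\ge\xi .
\]
Simple integrands are adapted and are rebalanced at stopping times, finitely often on each path. A property holds for \emph{typical paths} in $\Xi$ if the set $A$ where it fails satisfies $\mathcal E(1_A)=0$. Let $\mathcal M(\Xi)$ be the set of laws in $\mathcal M$ carried by $\Xi$. As in \cite[Section~3.1]{BKN}, $\mathcal E$ is countably subadditive, and Fatou's lemma gives $E_P[\xi]\le\mathcal E(\xi)$ for Borel $\xi\ge0$ and $P\in\mathcal M(\Xi)$. The following is the hypothesis of the duality theorem in \cite[Section~3.3]{BKN}.

\begin{assumption}\label{ass}
We have $\Xi=\{\omega\in\Omega:(\omega,\langle\omega\rangle)\in\bar\Xi\}$, where $\bar\Xi$ is a nonempty $\sigma$-compact set of pairs $(\omega,\nu)$ of continuous paths starting at $0$. Each $\nu$ is nondecreasing in the symmetric matrices, and $\bar\Xi$ contains with each pair all of its stopped versions.
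\end{assumption}

Let $X^m$ be the Euler approximation of \eqref{eq:sde}, obtained by freezing the coefficients at $(l/m,X^m_{l/m})$ on each interval $[l/m,(l+1)/m]$. It is defined path by path and is a continuous function of the pair $(\omega,\nu)=(S,\langle S\rangle)$.

\begin{theorem}\label{thm:positive}
Let Assumption~\ref{ass} hold and let $\mu,\eta,\sigma$ be bounded and continuous. Suppose that \eqref{eq:sde} has at most one solution for every driver with law in $\mathcal M(\Xi)$. Then it is well posed for $\mathcal M(\Xi)$, a deterministic subsequence of $(X^m)$ converges uniformly for typical paths in $\Xi$, and the limit is a Borel solution map for $\mathcal M(\Xi)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $p\ge1$. The statement ``every equation \eqref{eq:sde} with bounded continuous coefficients which is well posed for $\mathcal M^p$ has a Borel solution map for $\mathcal M^p$'' holds if and only if $p>1$.
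\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

In Subsections~\ref{sub:disc}--\ref{sub:neg} we take $d=1$ and write $V:=\langle S\rangle$. Let $\D\subset\mathbb C$ be the closed unit disc, $\Pi$ the nearest point projection onto $\D$, and $\T:=\R/2\pi\mathbb Z$. We use the times
\[
t_k:=e^{-2\pi k},\qquad s_k:=e^{\pi}t_k,\qquad\text{so that}\quad t_k<s_k<2s_k<t_{k-1}.
\]

\subsection{An equation which forgets its initial value}\label{sub:disc}

Let $B$ be a Brownian motion on $[0,\infty)$. For $z\in\D$ put $\varphi_r(B,z):=e^{\ii B_r}U_r$, where $U$ solves the ordinary differential equation
\[
\dot U_r=\tfrac12\big(e^{\ii B_r}U_r^2-e^{-\ii B_r}\big),\qquad U_0=z .
\]
Since $\frac{d}{dr}(1-|U|^2)=(1-|U|^2)\operatorname{Re}(e^{\ii B}U)$, the disc and its boundary are invariant. The map $\varphi_r(B,\cdot)$ is continuous on $\D$ and holomorphic in the interior. By It\^o's formula, $Z_r=\varphi_r(B,z)$ solves $dZ=\ii Z\,dB+\frac12(Z^2-Z-1)\,dr$. On the boundary we have $\varphi_r(B,e^{\ii x})=e^{\ii\theta_r}$, where
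\begin{equation}\label{eq:theta}
\theta_r=x+B_r+\int_0^r\sin\theta_u\,du .
\end{equation}

\begin{lemma}\label{lem:sync}
As $N\to\infty$,
\[
\kappa(N):=\sup_{z,z'\in\D}E\Big[\sup_{r\ge N}|\varphi_r(B,z)-\varphi_r(B,z')|\Big]\to0 .
\]
\end{lemma}

\begin{proof}
By the Poisson integral formula it suffices to consider boundary points. Let $\theta,\theta'$ solve \eqref{eq:theta} from $x\in[0,2\pi]$ and $x'\in[x,x+2\pi]$, so that $\theta\le\theta'\le\theta+2\pi$. Put $p(x):=\int_0^xe^{2\cos u}du$ and $L:=p(2\pi)$. As $\frac12p''+p'\sin=0$, the process $D:=p(\theta')-p(\theta)$ is a martingale with values in $[0,L]$, and
\[
d\langle D\rangle_r=\big(e^{2\cos\theta'_r}-e^{2\cos\theta_r}\big)^2dr .
\]
Almost surely $D$ converges and $\langle D\rangle_\infty<\infty$. If $0<D_\infty<L$, then eventually $\theta'-\theta\in[\delta,2\pi-\delta]$ for some $\delta>0$. The density of $\langle D\rangle$ is then bounded away from zero whenever $\theta$ is within $\delta/3$ of $2\pi\mathbb Z$. A nondegenerate diffusion on $\T$ spends infinite time in every open arc, so this case has probability zero.

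Hence the bounded nonnegative supermartingale $G:=D(L-D)$ tends to $0$. The expectations $E[G_N]$ are continuous in $(x,x')$ and decrease to $0$, so they converge uniformly by Dini's theorem. The claim follows from $P(\sup_{r\ge N}G_r>\varepsilon)\le E[G_N]/\varepsilon$ and $|e^{\ii\theta}-e^{\ii\theta'}|\le2e^2G/L$.
\end{proof}

\begin{proposition}\label{prop:entrance}
Let $S$ be a driver, $\zeta\le1$ a stopping time, and $q$ a predictable process which vanishes on $[0,\zeta]$ and almost surely satisfies
\begin{equation}\label{eq:clock}
\int_t^1q^2\,dV<\infty=\int_\zeta^tq^2\,dV\qquad\text{for all }t\in(\zeta,1].
\end{equation}
Put $\zeta_m:=(\zeta+t_m)\wedge1$.
\begin{enumerate}[(i)]
\item There is exactly one continuous adapted $\D$-valued process $Z$ on $(\zeta,1]$ which solves
\begin{equation}\label{eq:Z}
dZ=\ii Zq\,dS+\tfrac12(Z^2-Z-1)q^2\,dV
\end{equation}
on each $[\zeta_j,1]$. On each of these intervals it is the uniform limit in probability of the solutions $Z^m$ started from $1$ at time $\zeta_m$.
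\item Let $b$ be a continuous, adapted, nondecreasing process which is zero on $[0,\zeta]$ and positive afterwards, and let $b$ and $bq^2$ be bounded. Then $bZ$ is the only solution of
\begin{equation}\label{eq:cone}
d\tilde Z=z\,db+\ii bzq\,dS+\tfrac12b(z^2-z-1)q^2\,dV,\qquad\tilde Z_0=0,
\end{equation}
where $z:=\Pi(\tilde Z/b)$. Here $z$ and $bZ$ are set to zero on $[0,\zeta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $A^m_t:=\int_{\zeta_m}^tq^2dV$. By the Dambis--Dubins--Schwarz theorem, on an extension of the space, $\int_{\zeta_m}^tq\,dS=B^m(A^m_t)$ for a Brownian motion $B^m$ independent of $\mathcal F_{\zeta_m}$. The coefficients of \eqref{eq:Z} are locally Lipschitz. So the only solution on $[\zeta_m,1]$ with a given $\mathcal F_{\zeta_m}$-measurable initial value $\xi\in\D$ is $\varphi_{A^m_t}(B^m,\xi)$. Any two such solutions satisfy, for $j\le m$ and all $N$,
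\[
E\Big[1_{\{\zeta<1\}}\sup_{t\in[\zeta_j,1]}|Z_t-Z'_t|\Big]\le\kappa(N)+2P\big(\zeta<1,\ A^m_{\zeta_j}<N\big).
\]
By \eqref{eq:clock} and Lemma~\ref{lem:sync}, the right side tends to $0$ as $m\to\infty$ and then $N\to\infty$. This gives uniqueness and shows that $(Z^m)$ is Cauchy in probability, uniformly on each $[\zeta_j,1]$. The limit solves \eqref{eq:Z} by dominated convergence for stochastic integrals.

(ii) Apply the product rule to $bZ$ on $[\zeta_m,1]$ and let $m\to\infty$. As the integrands are bounded, $bZ$ solves \eqref{eq:cone}. Conversely, let $\tilde Z$ be a solution. It vanishes on $[0,\zeta]$. On the open set of times where $R:=|\tilde Z|>b$ we have $z=\tilde Z/R$ and $\operatorname{Re}(\bar z(z^2-z-1))=-1$. There It\^o's formula gives
\[
d(R-b)=\operatorname{Re}(\bar z\,d\tilde Z)+\frac{b^2q^2}{2R}\,dV-db=\frac{bq^2}{2}\Big(\frac bR-1\Big)dV\le0 .
\]
Since $R_0=b_0$, this set is empty. Hence $z=\tilde Z/b$ on $(\zeta,1]$, and this process solves \eqref{eq:Z}. By (i) it equals $Z$.
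\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

We need a coefficient $q$ for which every driver satisfies \eqref{eq:clock}, although some drivers can make the divergence arbitrarily slow. It is built from an auxiliary variable $Y$, which is raised by the quadratic variation and lowered once in each period $[t_k,t_{k-1}]$. For $t\in(0,1]$, $v>0$ and $y\in[0,1]$ put
\begin{gather*}
\alpha(t):=(\sin\log t)^+,\qquad\ell(y):=y(2-\log y)^2,\quad\ell(0):=0,\\
q(t,v,y):=\frac{(1-2y)^++\alpha(t)}{\sqrt t}+\frac{(1-v/t)^+}{\sqrt v}.
\end{gather*}
The function $\ell$ is continuous and increasing, and $\int_0^1dy/\ell(y)=\frac12$. The function $\alpha$ vanishes on $[s_k,t_{k-1}]$. On the interval $J_k:=[e^{\pi/6}t_k,r_k]\subset[t_k,s_k]$, where $r_k:=e^{5\pi/6}t_k$, we have $\alpha\ge\frac12$ and $\int_{J_k}\alpha(t)\,dt/t=\sqrt3$.

\begin{lemma}\label{lem:Y}
Let $V\colon[0,1]\to\R$ be continuous and nondecreasing with $V_0=0$, and put $\zeta:=\sup\{t:V_t=0\}$. Then
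\begin{equation}\label{eq:Y}
dY_t=(1-Y_t)\frac{dV_t}t-\alpha(t)\ell(Y_t)\frac{dt}t
\end{equation}
has exactly one continuous solution $Y\colon(0,1]\to[0,1]$. The value $Y_t$ is a Borel function of $V|_{[0,t]}$, and
\begin{equation}\label{eq:reset}
Y_{r_k}\le\varepsilon_k:=\int_{J_k}\frac{dV_t}t\qquad\text{for all }k\ge1 .
\end{equation}
Moreover, $q_t:=q(t,V_t,Y_t)$, $t>\zeta$, satisfies \eqref{eq:clock}.
\end{lemma}

\begin{proof}
From any time $s>0$ and any initial value in $[0,1]$, a solution with values in $[0,1]$ exists by Peano's theorem, applied in the time scale $t+V_t$. As $\ell$ is increasing, two solutions satisfy
\begin{equation}\label{eq:contr}
d|Y-Y'|\le-|Y-Y'|\,dV/t .
\end{equation}
So solutions are unique forward in time and preserve order. By compactness they depend continuously on $V$. The solutions started from $0$ at time $s$ increase as $s\downarrow0$, and their limit is a solution on $(0,1]$ with the stated measurability.

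Let $Y$ be any solution, and put $D_t:=Y_t-\int_{\min J_k}^tdV_u/u$ for $t\in J_k$. Then $D\le Y$ and $dD\le-\alpha\,\ell(Y)\,dt/t$. If $D_{r_k}>0$, then $D>0$ and $dD\le-\alpha\,\ell(D)\,dt/t$ on all of $J_k$. This gives $\sqrt3\le\int_0^1dy/\ell(y)$, which is false. So \eqref{eq:reset} holds.

If $\int_0^1dV/t=\infty$, uniqueness on $(0,1]$ follows from \eqref{eq:contr}. Otherwise $\varepsilon_k\to0$, and it follows from \eqref{eq:reset} and \eqref{eq:contr}.

The first integral in \eqref{eq:clock} is finite by continuity. For the second, suppose first that $\int_0^1dV/t<\infty$. Then $V_t/t\le\int_0^tdV_u/u\to0$ as $t\downarrow\zeta$. Hence $q^2\ge1/(4V)$ near $\zeta$, and $\int_\zeta^tdV/V=\infty$.

Now suppose that $\int_0^1dV/t=\infty$, so that $\zeta=0$. We have $\int_{J_k}q^2dV\ge\varepsilon_k/4$, so we may assume that $\varepsilon_k\le\frac18$ for large $k$. For such $k$ and $t\ge r_k$, \eqref{eq:reset} gives $Y_t\le\frac18+\int_{r_k}^tdV_u/u$. Thus $q_t^2\ge1/(4t)$ as long as this integral is at most $\frac18$, and
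\[
\int_{r_k}^{r_{k-1}}q^2\,dV\ge\frac14\min\Big\{\frac18,\int_{r_k}^{r_{k-1}}\frac{dV_t}t\Big\}.
\]
The sum of the right side over $k$ diverges.
\end{proof}

We now define the coefficients. Let $\psi(u):=e^{-1/u}$ for $u>0$ and $\psi(u):=0$ otherwise. For $t\in[0,1]$ and $x=(v,\tilde y,\tilde z)\in\R\times\R\times\mathbb C=\R^4$, put
\[
a:=\psi(t),\quad b:=\psi(t)\psi(v),\quad y:=(\tilde y/a)^+\wedge1,\quad z:=\Pi(\tilde z/b),\quad q:=q(t,v,y),
\]
and
\begin{equation}\label{eq:coeff}
\begin{aligned}
\mu(t,x)&:=\Big(0,\ a\Big[\frac y{t^2}-\frac{\alpha(t)\ell(y)}t\Big],\ b\,\frac{z}{t^2}\Big),\\
\eta(t,x)&:=\Big(1,\ a\,\frac{1-y}t,\ b\Big[\frac z{v^2}+\frac{q^2}2(z^2-z-1)\Big]\Big),\\
\sigma(t,x)&:=\big(0,\ 0,\ \ii bqz\big).
\end{aligned}
\end{equation}
The second entries are zero where $a=0$, and the third entries are zero where $b=0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)}]
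We first check the regularity. The functions $a$, $ay=\tilde y^+\wedge a$ and $b$ are Lipschitz, with values in $[0,1/e]$. Where they are positive,
\[
\frac1t=|\log a|,\qquad\frac1t+|\log y|=|\log(ay)|,\qquad\frac1t+\frac1v=|\log b| .
\]
Further, $a|\nabla y|$ and $b|\nabla z|$ are bounded, and $b\le a$. Let $f$ be a nonconstant summand of an entry in \eqref{eq:coeff}. Take $\rho=ay$ for the summand containing $\ell$, $\rho=a$ for the other summands of the second entries, and $\rho=b$ for the third entries. Then, for suitable $C$ and $N$, we have $|f|\le C\rho|\log\rho|^N$, and on $\{\rho>0\}$ the local Lipschitz constant of $f$ is at most $C|\log\rho|^N$. In particular $f$ is bounded. On a segment of small length $r$, either $\rho\ge r$ throughout or $\rho=O(r)$ throughout. In both cases $f$ varies by $O(r|\log r|^N)$.

Let $S$ be a driver and let $X$ be a solution. Its first component is $V$; call the others $\tilde Y$ and $\tilde Z$. Note that $da=a\,dt/t^2$. Hence $\tilde Y-a$ is nonincreasing while it is positive, and $\tilde Y$ is nondecreasing while it is negative. So $0\le\tilde Y\le a$, and $\tilde Y/a$ solves \eqref{eq:Y}. By Lemma~\ref{lem:Y}, $\tilde Y=aY$. Conversely, $aY$ satisfies the second equation.

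For $b_t:=\psi(t)\psi(V_t)$ we have $db=b\,(dt/t^2+dV/V^2)$. The third equation is therefore \eqref{eq:cone}, with $\zeta$ and $q$ as in Lemma~\ref{lem:Y}. By Proposition~\ref{prop:entrance} it has exactly one solution. Altogether
\begin{equation}\label{eq:X}
X=(V,aY,bZ)
\end{equation}
is the unique solution of \eqref{eq:sde}. The processes $V$, $Y$ and $Z^m$ are adapted to the augmented filtration of $S$, and hence so is $X$.
\end{proof}

\subsection{Predictable selections and Baire category}

This subsection contains the main argument. Let $B$ be a Brownian motion on $[0,1]$. Let $W$ be the space of continuous paths on $[1,2]$ starting at $0$, with Wiener measure $\gamma$. The \emph{blocks}
\[
w_k(u):=s_k^{-1/2}\big(B_{us_k}-B_{s_k}\big),\qquad k\in\N=\{1,2,\dots\},
\]
are independent with law $\gamma$. The block $w_k$ is observed during $I_k:=(s_k,2s_k]$. We call $k$ its \emph{position}, so larger positions correspond to earlier times.

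Put $g(u):=(2/u-1)/\sqrt u$. This function decreases from $1$ to $0$ on $[1,2]$, and $\int_1^2g^2=\log2-\frac12$. For $w\in W$ define a homeomorphism $\Phi_w$ of $\T$ by $\Phi_w(x):=\theta_2$, where
\[
\theta_u=x+\int_1^ug\,dw+\int_1^ug(r)^2\sin\theta_r\,dr .
\]
These maps have the following properties, where $|x-x'|$ denotes the distance in $\T$.
\begin{enumerate}[(a)]
\item $|\Phi_w(x)-\Phi_{w'}(x')|\le2(|x-x'|+\|w-w'\|)$. This follows from Gronwall's lemma, since integration by parts gives $|\int_1^ug\,dw|\le\|w\|$.
\item For all $x,x'\in\T$ there is $w$ with $\Phi_w(x)=x'$. Indeed, for $w(u)=r(u-1)$ the real number $\theta_2=r\int_1^2g+O(1)$ is continuous in $r$.
\item The iterates of $\Phi_0$ converge to $\pi$, uniformly on compact subsets of $\T\setminus\{0\}$.
\end{enumerate}

\subsubsection*{Words, rules and plans}
Fix countable Borel partitions $\mathcal Q_1,\mathcal Q_2,\dots$ of $W$, each refining the previous one, such that the sets in $\mathcal Q_m$ have diameter at most $10^{-m}$. A \emph{cell of level $m$} is a set $c\in\mathcal Q_m$ with $\gamma(c)>0$, labelled with $m$. As $\gamma$ has full support, every ball contains cells of all sufficiently high levels. A \emph{word} is a finite sequence $(k_1,c_1)\cdots(k_r,c_r)$ of positions $k_1<\dots<k_r$ and cells. Let $\Sigma$ be the countable set of words, including the empty word $\varnothing$, and let $\Sigma^\infty$ be the Polish space of infinite words.

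A \emph{rule} is a deterministic procedure of the following kind. In each step it either stops, or it names a position $k$, smaller than those named before, together with a partition of $W$ into cells, up to a null set. It then learns which of these cells contains $w_k$. Its decisions depend only on what it has learned so far. In particular its first position is deterministic, so it can use only finitely many positions. We identify a rule with its output, the random word $\bv$ which lists the inspected positions in increasing order, with the cells found. Thus a rule runs forward in time, while its output is read backward in time.

A \emph{plan} is a random infinite word $\bx=\bv_1\bv_2\cdots$, where the $\bv_j$ are rules with nonempty output, and all positions which $\bv_{j+1}$ can use exceed those which $\bv_j$ can use. Let $K=K(\bx)$ be its set of positions. Plans have two evident properties.
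\begin{enumerate}
\item[(P1)] For each $k$, the largest element of $K\cup\{0\}$ below $k$ is a function of $(w_l)_{l\ge k}$. In particular the event $\{k\in K\}$ is determined by $(w_l)_{l>k}$.
\item[(P2)] Given $\bx=(k_1,c_1)(k_2,c_2)\cdots$, the blocks are independent, $w_{k_j}$ has law $\gamma(\cdot\,|\,c_j)$, and the other blocks have law $\gamma$.
\end{enumerate}
For (P2), note that a rule produces a given possible output exactly when the blocks listed in it lie in the listed cells, and that different rules of a plan use disjoint sets of blocks.

For $K\subset\N$ put
\[
q^K_t:=\sum_{k\in K}s_k^{-1/2}g(t/s_k)1_{I_k}(t).
\]
For a plan $\bx$, the process $q^K$ is predictable by (P1). Proposition~\ref{prop:entrance} applies with $S=B$ and $\zeta=0$. It gives $Z_1=\exp(\ii\Theta^{\bx})$, where
\begin{equation}\label{eq:Theta}
\Theta^{\bx}:=\lim_{m\to\infty}\Phi_{w_{k_1}}\circ\dots\circ\Phi_{w_{k_r}}(0),\qquad\{k_1<\dots<k_r\}=K\cap[1,m],
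\end{equation}
and the limit is in probability.

\begin{proposition}\label{prop:core}
There is no analytically measurable $f\colon2^{\N}\times C_0\to[-1,1]$ such that $f(K(\bx),B)=\cos\Theta^{\bx}$ almost surely for every plan $\bx$.
\end{proposition}

For the proof we introduce topologies on $\Sigma$ and on $\Sigma^\infty$. Call $O\subset\Sigma$ \emph{open} if for every $\bs\in O$ there is $m$ such that
\begin{equation}\label{eq:open}
\text{for each cell $c$ of level at least $m$,}\quad\bs(k,c)\in O\ \text{ for all sufficiently large }k .
\end{equation}
This defines a topology. If $O$ is open and $\bs$ is a word, then $\bs^{-1}O:=\{\bv:\bs\bv\in O\}$ and $\bs O:=\{\bs\bv:\bv\in O\}\cap\Sigma$ are open.

\begin{lemma}\label{lem:reach}
Let $O\subset\Sigma$ be open and let $\bs$ lie in its closure. For every open $U\ni\bs$, every $n$ and every $\varepsilon>0$, there is a rule $\bv$ using only positions larger than $n$ such that $P(\bs\bv\in O\cap U)>1-\varepsilon$.
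\end{lemma}

\begin{proof}
Let $R$ be the set of words $\bs$ for which the conclusion holds for all $U,n,\varepsilon$. The rule which stops at once shows that $O\subset R$. So it suffices to prove that $R$ is closed. By \eqref{eq:open}, we have to show that $\bs\in R$ whenever there are cells $c$ of arbitrarily high level with $\bs(k,c)\in R$ for infinitely many $k$.

Fix such an $\bs$, and fix $U,n,\varepsilon$. As $U$ is open, there is a cell $c$ with $\bs(k,c)\in R\cap U$ for infinitely many $k$. Choose $N$ with $(1-\gamma(c))^N<\varepsilon/2$ and put $\delta:=\varepsilon/(4N)$. Our rule will make up to $N$ trials to find a block in $c$. Starting from $U_1:=\Sigma$, we construct the $j$-th trial and an open set $U_{j+1}\ni\varnothing$ by recursion on $j=1,\dots,N$.

Choose $m_j$, at least the level of $c$, such that \eqref{eq:open} holds for the open set $U_j$ at the word $\varnothing$. Choose a finite family $\mathcal C_j$ of cells of level $m_j$ with total measure larger than $1-\delta$. Then choose $k_j$, larger than $n$ and than all positions of trials $1,\dots,j-1$, such that
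\[
\bs_j:=\bs(k_j,c)\in R\cap U\qquad\text{and}\qquad\varnothing\in U_j':=\bigcap_{c'\in\mathcal C_j}(k_j,c')^{-1}U_j .
\]
Apply the definition of $R$ to $\bs_j$ and its open neighbourhood $U\cap\bs_jU'_j$. This gives a rule $\bv_j$ using only positions larger than $k_j$, and a finite set $\mathcal V_j\subset\bs_j^{-1}(O\cap U)\cap U_j'$, such that $P(\bv_j\in\mathcal V_j)>1-\delta$. Put
\[
U_{j+1}:=\bigcap_{\bv\in\mathcal V_j}\bv^{-1}\big(\bs_j^{-1}(O\cap U)\cap U'_j\big).
\]
This set is open and contains $\varnothing$.

Trial $j$ runs $\bv_j$ and then inspects position $k_j$. If $w_{k_j}\in c$, it \emph{succeeds} and records $c_j:=c$. Otherwise it \emph{fails} and records the cell $c_j$ of level $m_j$ containing $w_{k_j}$. Its output is $\bu_j:=(k_j,c_j)\bv_j$. Outside an event of probability less than $2\delta$ we have $\bv_j\in\mathcal V_j$ and $w_{k_j}\in\bigcup\mathcal C_j$, and therefore
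\begin{equation}\label{eq:trial}
U_{j+1}\subset(\bs\bu_j)^{-1}(O\cap U)\ \text{ on success},\qquad U_{j+1}\subset\bu_j^{-1}U_j\ \text{ on failure}.
\end{equation}

Let $\bv$ be the rule which runs the trials in the order $N,N-1,\dots,1$ and stops after the first success, or after trial $1$. With probability larger than $1-\varepsilon$, some trial succeeds and \eqref{eq:trial} holds for all trials. In that case $\bv=\bu_j\bu_{j+1}\cdots\bu_N$, where trial $j$ succeeded and trials $j+1,\dots,N$ failed. Starting from $\varnothing\in U_{N+1}$, the second inclusion in \eqref{eq:trial} gives $\bu_{j+1}\cdots\bu_N\in U_{j+1}$. The first inclusion then gives $\bs\bv\in O\cap U$. Hence $\bs\in R$.
\end{proof}

A \emph{tree with root $\bs$} is an open set $T\ni\bs$ of extensions of $\bs$ which contains, with each word, all of its initial segments extending $\bs$. Every open set containing $\bs$ contains a tree with root $\bs$. For $\bu\in T$, the extensions of $\bu$ in $T$ form a tree $T|\bu$ with root $\bu$. Let $[T]$ be the nonempty set of infinite words having arbitrarily long initial segments in $T$. If $\bx\in[T]\cap[T']$, then $\bx\in[(T|\bu)\cap(T'|\bu)]$ for a long initial segment $\bu$ of $\bx$. So the sets $[T]$ form a base for a topology on $\Sigma^\infty$, which refines the Polish one. All notions of category below refer to this finer topology.

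\begin{lemma}\label{lem:generic}
Let $\mathcal G\subset\Sigma^\infty$ be comeager, let $T^1,T^2,T^3$ be trees with roots $\bs^1,\bs^2,\bs^3$, and let $n\in\N$. There are a plan $\bx'$, using only positions larger than $n$, and an event $A\in\sigma(\bx')$ with $P(A)\ge\frac12$, on which $\bs^i\bx'\in\mathcal G\cap[T^i]$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $\mathcal D_1,\mathcal D_2,\dots$ be dense open sets whose intersection lies in $\mathcal G$. Let $D_j\subset\Sigma$ be the union of all trees $T$ with $[T]\subset\mathcal D_j$. This set is open, and each of its elements is the root of such a tree. It is also dense. Indeed, for any tree $T'$ there is a point of $[T']\cap\mathcal D_j$, and its long initial segments lie in $T'\cap D_j$.

We construct the rules $\bv_j$ of the plan recursively, together with finite sets $E_j$ of words such that $P(\bv_1\cdots\bv_j\in E_j)>\frac12$, and trees $T^i_{\bu}$ with root $\bs^i\bu$ for $\bu\in E_j$. Start with $E_0:=\{\varnothing\}$ and $T^i_\varnothing:=T^i$. Given stage $j-1$, put
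\[
U:=\bigcap_{i,\ \bu\in E_{j-1}}(\bs^i\bu)^{-1}T^i_{\bu},\qquad O:=(U\setminus\{\varnothing\})\cap\bigcap_{i,\ \bu\in E_{j-1}}(\bs^i\bu)^{-1}D_j .
\]
Then $U$ is an open neighbourhood of $\varnothing$. If $U'\subset U$ is nonempty and open, then $\bs^i\bu U'$ is nonempty and open, so it meets $D_j$. Thus $O$ is a finite intersection of open sets which are dense in $U$, and $\varnothing$ lies in its closure.

By Lemma~\ref{lem:reach} there are a rule $\bv_j$, using only positions larger than $n$ and than those of $\bv_1,\dots,\bv_{j-1}$, and a finite set $\mathcal V_j\subset O$, such that $P(\bv_j\in\mathcal V_j)$ is as close to $1$ as we wish. Put $E_j:=\{\bu\bv:\bu\in E_{j-1},\bv\in\mathcal V_j\}$; we may arrange that $P(\bv_1\cdots\bv_j\in E_j)>\frac12$. For $\bu\bv\in E_j$ we have $\bs^i\bu\bv\in T^i_{\bu}\cap D_j$. So there is a tree $T^i_{\bu\bv}\subset T^i_{\bu}$ with this root and with $[T^i_{\bu\bv}]\subset\mathcal D_j$.

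Let $\bx':=\bv_1\bv_2\cdots$ and $A:=\{\bv_j\in\mathcal V_j\text{ for all }j\}$. Then $P(A)\ge\frac12$. On $A$ we have $\bs^i\bv_1\cdots\bv_l\in T^i_{\bv_1\cdots\bv_j}$ for all $l\ge j$. Hence $\bs^i\bx'\in[T^i]\cap\mathcal D_j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that $f$ exists.

\emph{Step 1: a function of the word.} Let $\beta$ be the integral of $1-\sum_k1_{I_k}$ with respect to $B$. It is independent of the blocks, and almost surely $B=\Lambda((w_k),\beta)$ for a Borel map $\Lambda$. For $x\in\Sigma^\infty$ let $\gamma_x$ be the product measure on $W^{\N}$ described in (P2), and put
\[
G(x):=\int E\big[f(K(x),\Lambda(w,\beta))\big]\,\gamma_x(dw).
\]
The integral of the indicator of an analytic set against a Borel kernel is upper semianalytic \cite[Proposition~7.48]{BS}. By a monotone class argument, $G$ is analytically measurable. By (P2), every plan satisfies
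\begin{equation}\label{eq:G}
G(\bx)=E[\cos\Theta^{\bx}\,|\,\bx]\qquad\text{almost surely.}
\end{equation}

\emph{Step 2: a finite word decides the sign of $G$.} In any topological space, the sets with the Baire property form a $\sigma$-field which is closed under the Suslin operation \cite[29.14]{Kec}. Hence $\{G\ge0\}$ has the Baire property. Let $T^0$ be the tree of all words whose $j$-th cell has level at least $j$, for each $j$. In $[T^0]$, the set $\{G\ge0\}$ is either meager or comeager in a nonempty open subset. So there are a tree $T\subset T^0$, a comeager set $\mathcal G$ and a sign $\varsigma\in\{-1,1\}$ such that
\begin{equation}\label{eq:sign}
\varsigma G\ge0\qquad\text{on }\mathcal G\cap[T].
\end{equation}
Let $\theta^*\in\{0,\pi\}$ satisfy $\varsigma\cos\theta^*=-1$.

\emph{Step 3: steering inside $T$.} Let $r$ be the length of the root of $T$. Pick points $\bar w_1,\dots,\bar w_r$ in its cells and put $\Psi:=\Phi_{\bar w_1}\circ\dots\circ\Phi_{\bar w_r}$. Fix three disjoint nonempty open arcs $\Gamma_1,\Gamma_2,\Gamma_3\subset\T$, and fix $i$. By (b) there are $w',w''\in W$ with $\Psi(\Phi_{w'}(\pi))=\theta^*$ and $0\in\Phi_{w''}(\Gamma_i)$. By (c), for large $l$ the map
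\[
\Psi\circ\Phi_{w'}\circ\Phi_0^{\,l}\circ\Phi_{w''}=:\Phi_{\bar w_1}\circ\dots\circ\Phi_{\bar w_{r+l+2}}
\]
sends $\T\setminus\Gamma_i$ to within $\frac14$ of $\theta^*$.

Using \eqref{eq:open}, extend the root letter by letter to a word $\bs^i\in T$ of length $r+l+2$, such that for $j>r$ its $j$-th cell lies within distance $10^{-j}$ of $\bar w_j$. The same holds for $j\le r$, because $T\subset T^0$. By (a), replacing each $\bar w_j$ by an arbitrary point of the $j$-th cell changes the composition by at most $\sum_j2^j10^{-j}\le\frac14$. Thus
\begin{equation}\label{eq:steer}
\text{every composition along the cells of $\bs^i$ sends $\T\setminus\Gamma_i$ to within $\tfrac12$ of $\theta^*$.}
\end{equation}

\emph{Step 4: the contradiction.} Let $n$ be the largest position in $\bs^1,\bs^2,\bs^3$. Apply Lemma~\ref{lem:generic} to $\mathcal G$ and the trees $T|\bs^i$, and obtain $\bx'$ and $A$. As the arcs are disjoint, there is $i$ with $P(\Theta^{\bx'}\in\Gamma_i\,|\,A)\le\frac13$. Let $\bv_0$ be the rule which inspects exactly the positions of $\bs^i$, each at the level of the corresponding cell. Consider the plan $\bx:=\bv_0\bx'$ and the event $A':=A\cap\{\bv_0=\bs^i\}\in\sigma(\bx)$.

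Both $A$ and $\Theta^{\bx'}$ depend only on $(w_k)_{k>n}$, so they are independent of $\bv_0$. Hence $P(A')>0$ and $P(\Theta^{\bx'}\in\Gamma_i\,|\,A')\le\frac13$. On $A'$ we have $\bx\in\mathcal G\cap[T]$, so \eqref{eq:G} and \eqref{eq:sign} give
\[
E[\varsigma\cos\Theta^{\bx}\,|\,A']\ge0 .
\]
On the other hand, by \eqref{eq:Theta}, on $A'$ the variable $\Theta^{\bx}$ is the image of $\Theta^{\bx'}$ under a composition along the cells of $\bs^i$. So \eqref{eq:steer} gives
\[
E[\varsigma\cos\Theta^{\bx}\,|\,A']\le\tfrac13-\tfrac23\cos\tfrac12<0 .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:G}}\label{sub:neg}

It remains to realize each plan by a driver.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
Let $\bx$ be a plan with positions $K=\{k_1<k_2<\cdots\}$, and put $k_0:=1$. Define $h\ge0$ as follows. For each $j\ge1$, let $h=1$ on $I_{k_j}$, and let $h$ be constant on $(2s_{k_j},t_{k_j-1}]$ with
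\[
\int_{2s_{k_j}}^{t_{k_j-1}}h_t^2\,dt=t_{k_{j-1}-1}.
\]
Elsewhere let $h=0$. By (P1), it is known at time $s_k$ whether $k\in K$, and the next smaller element of $K\cup\{0\}$ is known at time $2s_k$. So $h$ is predictable. The martingale $S:=\int h\,dB$ has law in $\mathcal M^1$, and
\[
V_1\le\sum_{k\ge1}s_k+1+\sum_{k\ge0}t_k<3 .
\]
On each $[t_m,1]$, the integrand $h$ is a step function determined by $K$. Letting $m\to\infty$, we see that $S$ is a Borel function of $(K,B)$, and this function does not depend on the plan.

We compute the solution \eqref{eq:X} for this driver. For $t\in[t_{k_j-1},t_{k_{j-1}-1}]$ we have $V_t\ge t_{k_{j-1}-1}\ge t$. These intervals cover $(0,1]$. So $\zeta=0$, and the last summand of $q$ vanishes. Also $\alpha=0$ wherever $h\ne0$.

Since $V$ is constant on $[t_k,s_k]$, \eqref{eq:reset} and \eqref{eq:Y} give $Y_{s_k}=0$. For $k\in K$ it follows that $Y_t=1-s_k/t$ on $I_k$, and that $Y\ge\frac12$ on $[2s_k,t_{k-1}]$. Hence $q_t=(2s_k/t-1)/\sqrt t=q^K_t$ on $I_k$, and $q=0$ on $[2s_k,t_{k-1}]$. In short, $qh=q^K$. So \eqref{eq:Z} is the equation which defines $\Theta^{\bx}$, and the complex component of $X_1$ is $b_1\exp(\ii\Theta^{\bx})$ with $b_1>0$.

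If $X_1=F(S)$ for an analytically measurable $F$ and all these drivers, then $\cos\Theta^{\bx}$ would be one analytically measurable function of $(K,B)$ for all plans. This contradicts Proposition~\ref{prop:core}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:G}}]
For $\omega\in\Omega$ let $K(\omega):=\{k:\langle\omega\rangle_{s_k}-\langle\omega\rangle_{t_k}>s_k-t_k\}$, and put $q:=q^{K(S)}$. This process is predictable and $q_t^2\le1/t$. Hence the event $A:=\{\int_0^1q^2dV=\infty\}$ is determined by $S|_{[0,t]}$ for every $t>0$. Consider the equation in $\mathbb C$
\[
dX_t=1_A\Big(z_t\,dt+\tfrac12tq_t^2(z_t^2-z_t-1)\,dV_t+\ii tq_tz_t\,dS_t\Big),\qquad z_t:=\Pi(X_t/t),
\]
with all coefficients equal to zero at $t=0$. They are bounded. This is \eqref{eq:cone} with $\zeta=1_{A^c}$, $b_t=t1_A$, and $q1_A$ in place of $q$. By Proposition~\ref{prop:entrance} it is well posed for $\mathcal M$.

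Given $\varepsilon>0$ and a plan $\bx$ with positions $K$, let $h^2=1+\varepsilon$ on $(t_k,s_k]$ for $k\in K$, and let $h=1$ elsewhere. By (P1), $S:=\int h\,dB$ is a driver. As before, it is a Borel function of $(K,B)$ which does not depend on the plan. We have $K(S)=K$ and $q\,dS=q^KdB$, so $X_1=\exp(\ii\Theta^{\bx})$. Proposition~\ref{prop:core} completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:positive} and Corollary~\ref{cor}}

Now $d$ is arbitrary and the coefficients are bounded and continuous. We combine two known arguments: the convergence of Euler schemes under pathwise uniqueness, as in Gy\"ongy--Krylov~\cite{GK}, and superhedging on compact sets of paths, as in \cite{BKN,BKPT}.

\begin{lemma}\label{lem:euler}
Let $\mathcal P\subset\mathcal M$ be such that the corresponding laws of $(S,\langle S\rangle)$ form a weakly compact set. Suppose that \eqref{eq:sde} has at most one solution for each driver with law in $\mathcal P$. Then
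\[
\sup_{P\in\mathcal P}E_P\big[\|X^m-X^{m'}\|\wedge1\big]\to0\qquad\text{as }m,m'\to\infty .
\]
For each such driver, $X^m$ converges uniformly in probability to a solution.
\end{lemma}

\begin{proof}
Otherwise there are $P_l\in\mathcal P$ and $m_l,m_l'\to\infty$ along which the expectation stays above some $\delta>0$. The increments of the finite variation part of $X^m$, and those of the bracket of its martingale part, are bounded by a constant times those of $t+\operatorname{tr}\langle S\rangle_t$. So the laws of $(S,\langle S\rangle,X^{m_l},X^{m_l'})$ under $P_l$ are tight \cite[VI.4.13]{JS}. Let $(S,\nu,X,X')$ be a limit point.

Limits in law of continuous local martingales are local martingales in the joint filtration \cite[IX.1.17]{JS}. Hence $S$ is a driver for this filtration and $\langle S\rangle=\nu$. Its law lies in $\mathcal P$ by compactness. The integrals in the Euler scheme converge in law jointly with the integrators \cite[Theorem~2.2]{KP}, so both $X$ and $X'$ solve \eqref{eq:sde}. Thus $X=X'$, which contradicts $E[\|X-X'\|\wedge1]\ge\delta$.

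In particular $(X^m)$ is Cauchy in probability for each driver. Its limit solves \eqref{eq:sde} by dominated convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:positive}}]
Well-posedness follows from Lemma~\ref{lem:euler} applied to single laws. Stopping is jointly continuous in the time and the path. So $\bar\Xi$ is an increasing union of nonempty compact sets $\mathcal K_j$ which are closed under stopping. Let $\Xi_j\subset\Xi$ be the corresponding sets of paths. On $\mathcal K_j$ put $\mathbf S:=(\omega,\omega\otimes\omega-\nu)$, and let $\mathcal P_j$ be the weakly compact set of probabilities on $\mathcal K_j$ under which $\mathbf S$ is a martingale. Under each of them, $\omega$ is a driver with bracket $\nu$ and law in $\mathcal M(\Xi)$. We claim that every continuous $\xi\colon\mathcal K_j\to[0,\infty)$ satisfies
\begin{equation}\label{eq:hedge}
\mathcal E\big(\xi(S,\langle S\rangle)1_{\Xi_j}\big)\le\sup_{P\in\mathcal P_j}E_P[\xi].
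\end{equation}

Let $\mathcal L\subset C(\mathcal K_j)$ be the span of the functions $h\cdot(\mathbf S_t-\mathbf S_s)$, where $s<t$ and $h$ is a bounded continuous function of the pair stopped at $s$. The functional $p(\phi):=\inf_{g\in\mathcal L}\max_{\mathcal K_j}(\phi-g)$ on $C(\mathcal K_j)$ is sublinear. It is finite because the elements of $\mathcal L$ vanish at $0\in\mathcal K_j$. By the Hahn--Banach theorem, some linear functional below $p$ agrees with $p$ at $\xi$. It is dominated by the maximum and vanishes on $\mathcal L$, so it is given by an element of $\mathcal P_j$. Hence $p(\xi)$ is at most the right side of \eqref{eq:hedge}.

For $\lambda>p(\xi)$ there is therefore a simple integrand $H$ with $\lambda+(H\cdot\mathbf S)_1>\xi$ on $\mathcal K_j$. Evaluating at stopped pairs gives $\lambda+(H\cdot\mathbf S)_t>0$ on $\mathcal K_j$ for all $t$. On $\Omega$, use $H$ until the capital first hits zero. The resulting capital is nonnegative everywhere and is unchanged on $\Xi_j$. This proves \eqref{eq:hedge}.

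By \eqref{eq:hedge} and Lemma~\ref{lem:euler} there is an increasing sequence $(m_j)$ with
\[
\mathcal E\big((\|X^{m_{j+1}}-X^{m_j}\|\wedge1)1_{\Xi_j}\big)\le2^{-j}.
\]
By countable subadditivity, the sum of these functions over $j$ is finite for typical paths. Each path of $\Xi$ lies in $\Xi_j$ for all large $j$, so $(X^{m_j})$ converges uniformly for typical paths. Let $F$ be the limit where it exists, and zero elsewhere. Then $F$ is Borel. Since $E_P\le\mathcal E$, we have $X^{m_j}\to F$ almost surely under each $P\in\mathcal M(\Xi)$. By Lemma~\ref{lem:euler}, $F(S)$ is the solution.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
For $p=1$ the statement fails by Theorem~\ref{thm:main}. For $p>1$, let $\bar\Xi$ consist of the pairs $(\omega,\nu)$ starting at $0$ such that $\omega$ is H\"older continuous and $\nu\in W^{1,p}$ is nondecreasing. Closed balls in H\"older spaces and in $W^{1,p}$ are compact for the supremum norm, so Assumption~\ref{ass} holds. Under a law in $\mathcal M^p$ the quadratic variation is H\"older continuous, and by time change so is the path. Hence $\mathcal M(\Xi)=\mathcal M^p$, and Theorem~\ref{thm:positive} applies.
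\end{proof}

\begin{thebibliography}{99}

\bibitem{BKN} D.~Bartl, M.~Kupper, and A.~Neufeld. Stochastic integration and differential equations for typical paths. \emph{Electron. J. Probab.} 24, 2019. arXiv:1805.09652.

\bibitem{BKPT} D.~Bartl, M.~Kupper, D.~J. Pr\"omel, and L.~Tangpi. Duality for pathwise superhedging in continuous time. \emph{Finance Stoch.} 23, 2019.

\bibitem{BD} J.~E. Baumgartner and P.~Dordal. Adjoining dominating functions. \emph{J. Symbolic Logic} 50, 1985.

\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

\bibitem{Bic} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.} 9, 1981.

\bibitem{GLM} L.~Ch. Galane, R.~M. {\L}ochowski, and F.~J. Mhlanga. On SDEs with Lipschitz coefficients, driven by continuous, model-free martingales. arXiv:1807.05692.

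\bibitem{GK} I.~Gy\"ongy and N.~Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} 105, 1996.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem{Kal} O.~Kallenberg. On the existence of universal functional solutions to classical SDE's. \emph{Ann. Probab.} 24, 1996.

\bibitem{Kar} R.~L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.} 57, 1995.

\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kur} T.~G. Kurtz. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} 12, 2007.

\bibitem{KP} T.~G. Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19, 1991.

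\bibitem{LeJ} Y.~Le~Jan. \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23, 1987.

\bibitem{LPP} R.~M. {\L}ochowski, N.~Perkowski, and D.~J. Pr\"omel. One-dimensional game-theoretic differential equations. arXiv:2101.08041.

\bibitem{Lyo} T.~J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14, 1998.

\bibitem{Nut} M.~Nutz. Pathwise construction of stochastic integrals. \emph{Electron. Commun. Probab.} 17, 2012.

\bibitem{Pen} S.~Peng. \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, 2019.

\bibitem{PP} N.~Perkowski and D.~J. Pr\"omel. Pathwise stochastic integrals for model free finance. \emph{Bernoulli} 22, 2016.

\bibitem{PSSS} P.~Przyby{\l}owicz, V.~Schwarz, A.~Steinicke, and M.~Sz\"olgyenyi. A Skorohod measurable universal functional representation of solutions to semimartingale SDEs. arXiv:2201.06278.

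\bibitem{SW} A.~Shaposhnikov and L.~Wresch. Pathwise vs.\ path-by-path uniqueness. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58, 2022.

\bibitem{STZ} H.~M. Soner, N.~Touzi, and J.~Zhang. Quasi-sure stochastic analysis through aggregation. \emph{Electron. J. Probab.} 16, 2011.

\bibitem{Tsi} B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20, 1975.

\bibitem{Vov} V.~Vovk. Continuous-time trading and the emergence of probability. \emph{Finance Stoch.} 16, 2012.

\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 1971.

\end{thebibliography}

\end{document}
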